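\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\HH}{\mathcal{H}^2}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Weakly regular surfaces of nonnegative curvature]
{Extrinsic curvature of weakly regular surfaces of nonnegative intrinsic curvature: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53A05, 53C24, 53C45}
\keywords{isometric embeddings, bounded extrinsic curvature, distributional curvature, Brouwer degree}

\begin{abstract}
We give a short proof of a theorem of Pakzad. For $\alpha>2/3$, a $C^{1,\alpha}$ surface in $\R^3$ whose metric is $C^{1,\alpha}$ and has nonnegative distributional curvature is locally of bounded extrinsic curvature and of nonnegative curvature in Pogorelov's sense, and its positive curvature vanishes only if the distributional curvature does. All computations are made on smooth approximating surfaces. One elementary limit replaces the Besov spaces, the very weak Monge-Amp\`ere equation and the rough change of coordinates of the original proof. The argument also covers $C^1$ metrics.
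\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
On a smooth surface in $\R^3$, the curvature of the metric is the Jacobian of the Gauss map. This is why a sign condition on the intrinsic curvature can force a complete surface to be convex. For $C^1$ surfaces the link is broken, as Nash and Kuiper showed \cite{Nash, Kuiper}, and their construction now reaches $C^{1,\alpha}$ for all $\alpha<1/3$, at least locally \cite{CHI}. Pogorelov \cite{Po} proved that the convexity theorem survives for $C^1$ surfaces of bounded extrinsic curvature. The problem is therefore to derive this extrinsic bound from information on the metric.

For $\alpha>2/3$ and sufficiently regular metrics of positive curvature, this was done by Borisov \cite{Bor}. Conti, De Lellis and Sz\'ekelyhidi \cite{CDS} gave a much shorter proof, based on mollification and the Brouwer degree. Pakzad \cite{Pak} then treated $C^{1,\alpha}$ metrics whose curvature is only a nonnegative distribution. The new difficulty is that, where the curvature vanishes, the Gauss map might attain values with degree zero, and an integral formula for the degree does not see them.

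In \cite{Pak} the surface is written as the graph of a function $v$, and $\nabla v$ is perturbed by a small rotation field, following Kirchheim \cite{Ki}. This requires a weak Monge-Amp\`ere equation for $v$. To obtain and use it, one carries the curvature through a $C^{1,\alpha}$ change of variables, after which the metric is no longer $C^1$. One also multiplies distributions in Besov spaces of negative order, and invokes two degree formulas for distributional Jacobians. Recently Newell and Nguyen \cite{NN} treated embeddings of class $C^1\cap W^{1+2/3,3}$ of smooth metrics. They derive the equation for $v$ differently, from a weak form of Cartan's equations, and then combine it with the arguments of \cite{CDS, Pak}.

\medskip

Our observation is that no weak equation for $v$ is needed. We mollify the embedding $u$ in its given coordinates and perturb \emph{before} passing to the limit, adding a multiple of the ambient rotation field $(-u_2,u_1)$ to the slope of the tangent plane. The Jacobian of the perturbed map is then given by a classical identity, and the degree formula is the one for smooth maps. The limit follows directly from the definition of the distributional curvature. The nonvanishing of the extrinsic curvature, which in \cite{Pak} rests on \cite{GO} and on several theorems of \cite{Po}, is obtained by differentiating in the mollification parameter.

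\medskip

The ingredients have the following origins. The commutator estimate in Lemma \ref{estimates} and the count of exponents in Proposition \ref{limit} are those of \cite{CDS}, inspired in turn by \cite{CET}. The perturbation is Kirchheim's; it was used at fractional regularity in \cite{LP, LS} and for the present problem in \cite{Pak}. Estimating a Jacobian through an extension in one more variable, as in Proposition \ref{null}, is a known device, see \cite{BN}. We prove what we use of each. Besides textbook analysis and the Theorema Egregium for smooth surfaces, the proof of Theorem \ref{main} quotes only the description \eqref{index} of Pogorelov's types of points by their index.

\subsection{Main results}
Let $\Omega\subset\R^2$ be open. H\"older conditions are understood locally. The Gaussian curvature of a smooth metric $g$ on $\Omega$ has the form
$$
K=\frac{2\partial_{12}g_{12}-\partial_{11}g_{22}-\partial_{22}g_{11}}{2\det g}+L(g,\nabla g),
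$$
with $L$ smooth. After one integration by parts, $\int K\varphi\dd x$ becomes
\begin{equation}\label{kappa}
\kappa_g[\varphi]:=\int_\Omega \big(A(g,\nabla g)\cdot\nabla\varphi+B(g,\nabla g)\,\varphi\big)\dd x,
\qquad \varphi\in C_c^\infty(\Omega).
\end{equation}
Here $A$ and $B$ are fixed smooth functions, defined whenever their first argument is positive definite, and $A$ is linear in its second argument.

\begin{definition}
For a $C^1$ metric $g$, the distribution $\kappa_g$ given by \eqref{kappa} is the distributional Gaussian curvature of $g$.
\end{definition}

This is the notion used in \cite{Pak}.\footnote{The formula displayed in the arXiv version of \cite{Pak} lacks the factor $1/2$ in the second order terms. We use the normalization intended there, for which $\kappa_g=K$ when $g$ is smooth.} If $\kappa_g$ is nonnegative, it is a Radon measure, which we denote by the same symbol.

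The next notions are Pogorelov's \cite[pp.\ 590--595, 611]{Po}. Let $S\subset\R^3$ be a $C^1$ surface with Gauss map $\vec n:S\to\mathbb S^2$.

\begin{definition}
The absolute curvature of an open set $O\subset S$ is
$$
\sigma(O):=\sup\sum_{i}\HH(\vec n(F_i)),
$$
where $\{F_i\}$ ranges over the finite families of pairwise disjoint closed sets contained in $O$. For any $E\subset S$, $\sigma(E)$ is the infimum of $\sigma(O)$ over open $O\supset E$. The surface has bounded extrinsic curvature if $\sigma(S)<\infty$.
\end{definition}

A point $q$ of such a surface is \emph{regular} if it is isolated in $\vec n^{-1}(\vec n(q))$. Its \emph{index} $i(q)$ is the winding number about $\vec n(q)$ of the spherical image of a small positive loop around $q$, both $S$ and $\mathbb S^2$ being oriented by $\vec n$. In other words, $i(q)$ is the local degree of $\vec n$ at $q$. Regular points are divided into \emph{elliptic}, \emph{parabolic}, \emph{hyperbolic} and \emph{flat} ones. By \cite[Lemma, p.\ 594]{Po}, the four types correspond respectively to
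\begin{equation}\label{index}
i(q)=1,\qquad i(q)=0,\qquad i(q)=-1,\qquad i(q)<-1.
\end{equation}
The \emph{positive} and \emph{negative curvatures} of $S$ are the values of $\sigma$ on the sets of elliptic and of hyperbolic points. If the negative curvature is zero, $S$ is said to be \emph{of nonnegative curvature}.

\medskip

We prove the following statement, which is \cite[Theorem 1]{Pak}.

\begin{theorem}[Pakzad]\label{main}
Let $\alpha>2/3$, let $g$ be a $C^{1,\alpha}$ metric on an open set $\Omega\subset\R^2$ with $\kappa_g\ge0$, and let $u\in C^{1,\alpha}(\Omega,\R^3)$ be an isometric embedding of $g$, with image $S$. Then:
\begin{itemize}
\item[(i)] every surface $S'\Subset S$ has bounded extrinsic curvature;
\item[(ii)] every such $S'$ is of nonnegative curvature, and in fact all its regular points are elliptic;
\item[(iii)] if $\kappa_g\neq0$, some such $S'$ has nonzero positive curvature.
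\end{itemize}
\end{theorem}

\begin{remark}\label{C1}
It is enough to assume $g\in C^1$, with $u\in C^{1,\alpha}$ and $\alpha>2/3$ as before. The few additional lines are in Section \ref{sec-C1}.
\end{remark}

By \cite[Theorem 2, p.\ 615]{Po}, a complete connected surface of bounded extrinsic curvature, of nonnegative curvature and with nonzero positive curvature, is a closed or an unbounded convex surface. As noted in \cite[Section 1.2]{Pak}, the bound is needed there only on relatively compact pieces. Applying Theorem \ref{main} in charts, one obtains the convexity statement exactly as in \cite{Pak}.

\begin{corollary}[Pakzad]
Let $\alpha>2/3$ and let $(\Sigma,g)$ be a complete connected surface without boundary, with $g\in C^{1,\alpha}$, $\kappa_g\ge0$ and $\kappa_g\ne0$. Every $C^{1,\alpha}$ isometric embedding of $(\Sigma,g)$ into $\R^3$ has as its image a closed or an unbounded convex surface.
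\end{corollary}

Section \ref{sec-moll} deals with the mollified surfaces and the limit of their curvatures. Section \ref{sec-deg} draws the consequences for the degree and the image of the Gauss map. Theorem \ref{main} is deduced in Section \ref{sec-proof}.

\section{Properties of the mollified embedding}\label{sec-moll}

Let $g$ and $u=(u_1,u_2,u_3)$ be as in Theorem \ref{main}. Lowering $\alpha$ if necessary, we assume $2/3<\alpha<1$. We orient $S$ by $\partial_1u\times\partial_2u$. Call an open disk $D\Subset\Omega$ \emph{admissible} if, after a rotation of $\R^3$,
$$
J:=\det\nabla(u_1,u_2)>0\quad\text{on }\overline D.
$$
Since $J$ is the third component of $\partial_1u\times\partial_2u\ne0$, every point of $\Omega$ is the center of an admissible disk.

In this section and the next we fix such a disk and rotation. We define the \emph{slope map} $p:\overline D\to\R^2$, a field $w:\overline D\to\R^2$ and a finite measure $\mu\ge0$ on $D$ by
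$$
\partial_1u\times\partial_2u=J\,(-p,1),\qquad w:=(-u_2,u_1),\qquad \mu:=(1+|p|^2)^2J\,\kappa_g .
$$
The slope map is the Gauss map read in a chart of the sphere:
\begin{equation}\label{gauss}
\vec n\circ u=\eta\circ p,\qquad \eta(y):=\frac{(-y,1)}{\sqrt{1+|y|^2}}.
\end{equation}
Here $\eta$ is an orientation preserving diffeomorphism of $\R^2$ onto the open upper hemisphere, with Jacobian $(1+|y|^2)^{-3/2}\le1$.

Let $\psi_\e(x)=\e^{-2}\psi(x/\e)$ be a standard even mollifier supported in $B_\e(0)$, and set $u^\e:=u*\psi_\e$. For small $\e$ this is a smooth immersion of $\overline D$. We write $g^\e$ for its induced metric, $K^\e$ for its Gaussian curvature, and $J^\e>0$, $p^\e$, $w^\e$ for the above quantities formed from $u^\e$. The norm of $C^k(\overline D)$ is denoted by $\|\cdot\|_k$, and constants $C$ do not depend on $\e$.

\begin{lemma}\label{estimates}
We have $p\in C^{0,\alpha}(\overline D)$, and $(J^\e,p^\e,w^\e)\to(J,p,w)$ uniformly as $\e\to0$. Moreover,
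\begin{gather}
\|J^\e\|_1+\|p^\e\|_1+\|w^\e\|_1+\|\partial_\e p^\e\|_0\le C\e^{\alpha-1},\label{first}\\
\|g^\e-g\|_1\le C\e^{2\alpha-1}.\label{second}
\end{gather}
\end{lemma}

\begin{proof}
The kernels $\nabla\psi_\e$ and $\partial_\e\psi_\e$ have integral zero and $L^1$ norm at most $C/\e$. Hence, for $f\in C^{0,\alpha}(\Omega)$,
$$
\|f*\psi_\e-f\|_0\le C\e^\alpha,\qquad
\|\nabla(f*\psi_\e)\|_0+\|\partial_\e(f*\psi_\e)\|_0\le C\e^{\alpha-1}.
$$
Take $f=\nabla u$. Since $J$ and $p$ are smooth functions of $\nabla u$ as long as $J>0$, the chain rule gives all the claims except \eqref{second}.

For $f_1,f_2\in C^{0,\alpha}(\Omega)$, the function $(f_1*\psi_\e)(f_2*\psi_\e)-(f_1f_2)*\psi_\e$ does not change when constants are subtracted from $f_1$ and $f_2$. To estimate it and its gradient at a point $x$, we may thus assume $f_1(x)=f_2(x)=0$. Then $|f_1|,|f_2|\le C\e^\alpha$ on $B_\e(x)$, so at $x$ both terms are $O(\e^{2\alpha})$ and their gradients are $O(\e^{2\alpha-1})$. As $g_{ij}=\partial_iu\cdot\partial_ju$, we get
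\begin{equation}\label{comm}
\|g^\e-g*\psi_\e\|_1\le C\e^{2\alpha-1}.
\end{equation}
Adding $\|g*\psi_\e-g\|_1\le C\e^\alpha$ gives \eqref{second}.
\end{proof}

\begin{lemma}\label{identity}
For every $\delta\in\R$,
$$
\det\nabla p^\e=(1+|p^\e|^2)^2J^\e K^\e,\qquad
\det\nabla(p^\e+\delta w^\e)=\det\nabla p^\e+\delta^2J^\e .
$$
\end{lemma}

\begin{proof}
Near any point, $z=(u_1^\e,u_2^\e)$ is a smooth change of variables with Jacobian $J^\e$, and $u_3^\e=v(z)$ for a smooth function $v$. Then $p^\e=\nabla v(z)$ and $w^\e=(-z_2,z_1)$, so that
$$
\det\nabla(p^\e+\delta w^\e)
=J^\e\det\begin{pmatrix}v_{11}&v_{12}-\delta\\ v_{12}+\delta&v_{22}\end{pmatrix}
=J^\e(\det\nabla^2v+\delta^2).
$$
For a smooth graph, $\det\nabla^2v=(1+|\nabla v|^2)^2K^\e$.
\end{proof}

The following limit is the only place where $\alpha>2/3$, rather than $\alpha>1/2$, is needed.

\begin{proposition}\label{limit}
Let $\varphi^\e\in C_c^\infty(D)$ converge uniformly to $\varphi$, with $\|\varphi^\e\|_1\le C\e^{\alpha-1}$. Then
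$$
\lim_{\e\to0}\int_D\varphi^\e\det\nabla p^\e\dd x=\int_D\varphi\dd\mu .
$$
\end{proposition}

\begin{proof}
Set $\theta^\e:=(1+|p^\e|^2)^2J^\e\varphi^\e\in C_c^\infty(D)$. Its factors are uniformly bounded, so \eqref{first} gives $\|\theta^\e\|_1\le C\e^{\alpha-1}$. By Lemma \ref{identity} and the Theorema Egregium for $u^\e$, the integral on the left equals $\kappa_{g^\e}[\theta^\e]$. The functions $A$ and $B$ in \eqref{kappa} are locally Lipschitz, so \eqref{second} yields
\begin{equation}\label{key}
\big|\kappa_{g^\e}[\theta^\e]-\kappa_g[\theta^\e]\big|
\le C\|g^\e-g\|_1\|\theta^\e\|_1\le C\e^{3\alpha-2}\longrightarrow0 .
\end{equation}
Finally, $\kappa_g$ is a finite measure on $D$ and $\theta^\e\to(1+|p|^2)^2J\varphi$ uniformly. Hence $\kappa_g[\theta^\e]\to\int_D\varphi\dd\mu$.
\end{proof}

\section{The degree and the image of the slope map}\label{sec-deg}

We use the following standard properties of the Brouwer degree \cite{FG}. Let $U\subset\R^2$ be bounded and open, and let $F:\overline U\to\R^2$ be continuous. The integer $\deg(F,U,y)$ is locally constant in $y\in\R^2\setminus F(\partial U)$ and vanishes outside $F(\overline U)$. It does not change if $F$ is perturbed uniformly by less than $\operatorname{dist}(y,F(\partial U))$. If $F$ is smooth, then
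\begin{equation}\label{smoothdeg}
\int_{\R^2}h(y)\deg(F,U,y)\dd y=\int_Uh(F)\det\nabla F\dd x
\end{equation}
for all $h\in C_c^\infty(\R^2\setminus F(\partial U))$.

\begin{proposition}\label{degree}
Let $U\Subset D$ be open and $h\in C_c^\infty(\R^2\setminus p(\partial U))$. For all $\delta$ in a neighborhood of $0$,
\begin{equation}\label{formula}
\int_{\R^2}h(y)\deg(p,U,y)\dd y=\int_Uh(p+\delta w)\dd\mu+\delta^2\int_Uh(p+\delta w)\,J\dd x .
\end{equation}
Consequently,
\begin{equation}\label{positive}
\deg(p,U,y)\ge1\qquad\text{for all }y\in p(U)\setminus p(\partial U).
\end{equation}
\end{proposition}

\begin{proof}
Let $r:=\operatorname{dist}(\supp h,p(\partial U))$ and fix $\delta$ with $|\delta|\,\|w\|_0<r$. For small $\e$, the smooth map $F^\e:=p^\e+\delta w^\e$ satisfies $\|F^\e-p\|_0<r$. So $F^\e(\partial U)$ misses $\supp h$, and $F^\e$ has the same degree as $p$ at every point of $\supp h$. In particular $\varphi^\e:=\mathbf 1_U\,h(F^\e)$ belongs to $C_c^\infty(D)$. By \eqref{smoothdeg} and Lemma \ref{identity}, the left side of \eqref{formula} equals
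$$
\int_D\varphi^\e\det\nabla p^\e\dd x+\delta^2\int_D\varphi^\e J^\e\dd x .
$$
By Lemma \ref{estimates}, $\varphi^\e\to\mathbf 1_U\,h(p+\delta w)$ uniformly and $\|\varphi^\e\|_1\le C\e^{\alpha-1}$. Proposition \ref{limit} now gives \eqref{formula}.

Next let $x\in U$ and $y=p(x)\notin p(\partial U)$. Choose $h\ge0$ with $\int h=1$ and $h(y)>0$, supported in a disk about $y$ that misses $p(\partial U)$. The left side of \eqref{formula} is then the integer $\deg(p,U,y)$. For small $\delta\ne0$, the continuous function $h(p+\delta w)\ge0$ is positive at $x$. Since $\mu\ge0$ and $J>0$, the right side is positive.
\end{proof}

Banach's classical counting argument turns this into a bound on the number of preimages. We write $|E|$ for the Lebesgue measure of $E$.

\begin{lemma}\label{count}
There is a Borel function $m:\R^2\to[0,\infty]$ such that
$$
\#\{x\in D:\ p(x)=y\}\le m(y)\quad\text{for all }y,\qquad\int_{\R^2}m\dd y\le\mu(D).
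$$
\end{lemma}

\begin{proof}
Let $Q\Subset D$ be an open square. For every $k$, the set $p(\partial Q)$ is covered by $4k$ disks of radius $Ck^{-\alpha}$. It is therefore null, as $\alpha>1/2$. In \eqref{formula} take $U=Q$ and $\delta=0$, and let $h\ge0$ increase to the indicator function of $\R^2\setminus p(\partial Q)$. By \eqref{positive} and monotone convergence,
$$
|p(\overline Q)|\le\int_{\R^2\setminus p(\partial Q)}\deg(p,Q,y)\dd y\le\mu(Q).
$$
Let $m_k:=\sum_Q\mathbf 1_{p(\overline Q)}$, summed over the open dyadic squares $Q\Subset D$ of side $2^{-k}$. Then $\int m_k\le\mu(D)$, and by Fatou's lemma the same holds for $m:=\liminf_k m_k$. Any $\ell$ distinct preimages of $y$ in $D$ lie in the closures of $\ell$ distinct such squares once $k$ is large, so that $m(y)\ge\ell$.
\end{proof}

The last statement of this section serves only for part (iii) of Theorem \ref{main}.

\begin{proposition}\label{null}
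If $|p(D)|=0$, then $\mu=0$.
\end{proposition}

\begin{proof}
Fix $\zeta\in C_c^\infty(D)$. The set $Z:=p(\supp\zeta)$ is compact and null. For $h\in C_c^\infty(\R^2)$ with $0\le h\le1$ and $h=1$ on $Z$, put
$$
I_h(\e):=\int_D\zeta\,h(p^\e)\det\nabla p^\e\dd x .
$$
By Proposition \ref{limit}, $I_h(\e)\to\int\zeta\,h(p)\dd\mu=\int\zeta\dd\mu$ as $\e\to0$.

The form $h\,\mathrm dy_1\wedge\mathrm dy_2$ on $\R^2$ is closed, and so is its pull-back by the smooth map $(x,\e)\mapsto p^\e(x)$. Explicitly,
$$
\partial_\e\big(h(p^\e)\det\nabla p^\e\big)
=\partial_1\big(h(p^\e)\det(\partial_\e p^\e,\partial_2p^\e)\big)
+\partial_2\big(h(p^\e)\det(\partial_1p^\e,\partial_\e p^\e)\big).
$$
Multiply by $\zeta$ and integrate by parts. By \eqref{first} we get $|I_h'(\e)|\le C\e^{2\alpha-2}$, with $C$ \emph{independent of $h$}. Since $2\alpha-2>-1$, integration in $\e$ gives
$$
\Big|\int_D\zeta\dd\mu-I_h(\e)\Big|\le C\e^{2\alpha-1}.
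$$
Keep $\e$ fixed and let $h\to\mathbf 1_Z$ pointwise. By dominated convergence, $I_h(\e)$ tends to the integral of $\zeta\det\nabla p^\e$ over $(p^\e)^{-1}(Z)$. This integral vanishes by the area formula, because $p^\e$ is smooth and $|Z|=0$. Thus $|\int\zeta\dd\mu|\le C\e^{2\alpha-1}$ for all small $\e$, and so $\int\zeta\dd\mu=0$.
\end{proof}

\section{The extrinsic curvature of $S=u(\Omega)$}\label{sec-proof}

\subsection{Proof of Theorem \ref{main}}
(i) Cover the compact set $u^{-1}(\overline{S'})$ by finitely many admissible disks $D_j$. Let $p_j$ and $\mu_j$ be their slope maps and measures. If $F_1,\dots,F_k$ are pairwise disjoint closed subsets of $S'$, then for each $j$ the sets $E_{ij}:=D_j\cap u^{-1}(F_i)$ are pairwise disjoint. They are $\sigma$-compact, so their images are measurable. The sum $\sum_i\mathbf 1_{p_j(E_{ij})}(y)$ is at most the number of preimages of $y$ under $p_j$ in $D_j$. By \eqref{gauss} and Lemma \ref{count},
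$$
\sum_i\HH(\vec n(F_i))\le\sum_j\sum_i|p_j(E_{ij})|\le\sum_j\mu_j(D_j)<\infty ,
$$
and the bound does not depend on the family $\{F_i\}$.

\medskip

(ii) Let $q=u(x)$ be a regular point, and take an admissible disk $D$ centered at $x$. For a small concentric disk $U$ we have $p\ne p(x)$ on $\overline U\setminus\{x\}$. Both $u$ and $\eta$ preserve orientation, so \eqref{gauss} and \eqref{positive} give
$$
i(q)=\deg(p,U,p(x))\ge1 .
$$
By \eqref{index}, $q$ is elliptic. In particular there are no hyperbolic points, and the negative curvature of $S'$ is zero.

\medskip

(iii) If $\kappa_g\ne0$, there is an admissible disk $D$ with $\kappa_g(D)>0$. Let $S':=u(D)\Subset S$. We have $\mu\ne0$, so $|p(D)|>0$ by Proposition \ref{null}. Hence $a:=\HH(\vec n(S'))>0$.

By Lemma \ref{count}, almost every point of $\vec n(S')$ has finitely many preimages in $S'$. These preimages are regular points, and so they are elliptic by (ii). Thus every open set $O\subset S'$ containing the elliptic points of $S'$ satisfies $\HH(\vec n(O))=a$. Exhausting $O$ by compact sets, we find $\sigma(O)\ge a$. The positive curvature of $S'$ is therefore at least $a>0$. \qed

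\subsection{Metrics of class $C^1$}\label{sec-C1}
We justify Remark \ref{C1}. The H\"older continuity of $\nabla g$ was used only for \eqref{second}, and \eqref{second} only to show that the left side of \eqref{key} tends to zero. Suppose that $g$ is merely $C^1$. Estimate \eqref{comm} still holds, so $g^\e\to g$ in $C^1(\overline D)$ and $\|g^\e-g\|_0\le C\e^{2\alpha-1}$. Recall that $A$ is linear in its second argument, and note that $g$ oscillates by $O(\e)$ on disks of radius $\e$. Hence $A(g^\e,\nabla g^\e)$ and $A(g,\nabla g)*\psi_\e$ both differ from $A(g,\nabla g*\psi_\e)$ by $O(\e^{2\alpha-1})$ on $\overline D$. Also $B(g^\e,\nabla g^\e)-B(g,\nabla g)*\psi_\e\to0$ uniformly. Since $\psi$ is even, \eqref{kappa} gives
$$
\big|\kappa_{g^\e}[\theta^\e]-\kappa_g[\theta^\e*\psi_\e]\big|
\le C\e^{2\alpha-1}\|\theta^\e\|_1+o(1)\|\theta^\e\|_0\longrightarrow0 .
$$
Finally, $|\theta^\e*\psi_\e-\theta^\e|\le C\e^\alpha$ everywhere and $\kappa_g$ is a Radon measure, so $\kappa_g[\theta^\e*\psi_\e]-\kappa_g[\theta^\e]\to0$. Proposition \ref{limit} follows, and the rest of the proof is unchanged.

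\end{document}
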